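\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\s}[1]{\mathrm{#1}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Tits}{{}^2\mathrm F_4(2)'}
\newcommand{\Atlas}{{\sc Atlas}}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[Endotrivial modules for sporadic groups]{Endotrivial modules for the sporadic groups and their covers via Brauer quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20; Secondary 20C34}

\begin{document}

\begin{abstract}
We give a short proof of the description of the group of endotrivial modules for the sporadic simple groups and their covers, which is due to Lassueur and Mazza and was completed by Grodal and Craven. The proof uses Brauer quotients and published local subgroup structure, and needs no machine calculation. We also correct the torsion-free rank for the Monster in characteristic $7$.
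\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, and $G$ a finite group of order divisible by $p$. The invertible objects in the stable category of $kG$-modules are the endotrivial modules of Dade \cite{Dade}. They form a finitely generated abelian group $T(G)$, whose torsion subgroup $TT(G)$ is the part that is hard to compute.

Lassueur and Mazza \cite{LM} studied $T(G)$ when $G$ is a covering group of a sporadic simple group. They treated the torsion-free rank, characteristic $2$, the proper covers and the cyclic Sylow subgroups, and they found $TT(G)$ in many further cases. Their proof uses induced characters, GAP and MAGMA. Building on work of Balmer \cite{Bal} and of Carlson and Th\'evenaz \cite{CT15}, Grodal \cite{Gro} then described the trivial source endotrivial modules of any finite group by homotopy theory, and settled the torsion for the Monster. Craven \cite{Cra} deduced Grodal's criterion algebraically from Balmer's theorem and finished the sporadic groups, with MAGMA calculations in most cases.

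In this article we prove the whole result by hand.

\begin{thm}\label{main}
Let $G$ be a quasi-simple group such that $G/Z(G)$ is sporadic or the Tits group, and let $P\in\Syl_p(G)$.
\begin{enumerate}
\item If $P$ is not cyclic, then $T(G)\cong\Z$, except in the cases listed in Table~\ref{t:main}, where $T(G)$ is as shown.
\item For $G$, $p$ and $z$ as in Table~\ref{t:cov}, inflation $T(G/\langle z\rangle)\to T(G)$ is an isomorphism.
\item If $P\ne1$ is cyclic, then $T(G)$ is given by Proposition~\ref{cyclic}.
\end{enumerate}
\end{thm}

Since $G$ is perfect, each non-zero torsion element in Table~\ref{t:main} is represented by a module of dimension greater than one. The theorem determines the entries left open in \cite{LM}, and it agrees with the other entries for $T(G)$ there with two exceptions. The group $T(3.\s J_3)$ is torsion-free for $p=2$, as Craven discovered. The Monster has torsion-free rank $2$, not $1$, for $p=7$, because of its subgroup $7^2{:}\SL_2(7)$. Both corrected values are proved below.

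Our method is to follow a trivial source module through its Brauer quotients. A short induction (Proposition~\ref{test}) replaces both weak homomorphisms and homotopy theory. It is a recursive form of Grodal's normaliser decomposition, so only its proof is new. For most of the large groups, two local subgroups then suffice (Lemma~\ref{two}). For most covers, one conjugacy class suffices (Lemma~\ref{split}). In characteristic $2$, a transfer argument gives the torsion-free rank without inspecting cases. Our input consists of the general theorems in Section~\ref{s:back} and the standard group-theoretic tables named in Section~\ref{s:spor}. We use no earlier calculation of $T(G)$ for a sporadic group.

Sections~\ref{s:back} and~\ref{s:spor} contain the tools, and Section~\ref{s:two} deals with $p=2$. For odd $p$, the torsion-free rank is found in Section~\ref{s:rank} and the torsion in Section~\ref{s:tors}. Section~\ref{s:sum} collects the results and treats cyclic Sylow subgroups.

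\section{Endotrivial modules: background and a local test}\label{s:back}

\subsection{Definitions and known results}

Throughout, modules are finitely generated, $P\in\Syl_p(G)$ and $N=N_G(P)$. We write $X(H)=\Hom(H,k^\times)$, and $O^{p'}(H)$ for the subgroup generated by the $p$-elements of $H$. Every element of $X(H)$ is trivial on $O^{p'}(H)$. A $p$-subgroup $Q$ is \emph{radical} if $Q=O_p(N_G(Q))$.

A module $V$ is \emph{endotrivial} if $V\otimes V^*\cong k\oplus(\text{projective})$. It then has a unique non-projective indecomposable summand, with which we identify its class in $T(G)$. Let $\Omega$ be the class of the first syzygy of $k$, let $n_G$ be the torsion-free rank of $T(G)$, and let $K(G)$ be the kernel of restriction $T(G)\to T(P)$.

\begin{thm}\label{known}\
\begin{enumerate}
\item \cite{Dade,CT05} If $P$ is abelian, then $T(P)=\langle\Omega\rangle$. The group $T(P)$ is torsion-free unless $P$ is cyclic, generalised quaternion or semi-dihedral.
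\item \cite{CMN} Let $c$ be the number of conjugacy classes of maximal elementary abelian $p$-subgroups of $G$ that have order $p^2$. Then $n_G=c$ if $G$ has $p$-rank $2$, and $n_G=c+1$ if the $p$-rank is larger.
\item \cite{GM} If $p$ is odd and $G$ has $p$-rank greater than $p$, then $c=0$.
\item \cite{CMT} If $P$ is semi-dihedral, then $T(G)\cong K(G)\oplus\Z\oplus\Z/2$.
\end{enumerate}
\end{thm}

We also use Suzuki's lemma: a $p$-group containing an element with centraliser of order $p^2$ has maximal class \cite[III.14.23]{Hup}.

\subsection{Brauer quotients}

For a $p$-permutation module $V$ and a $p$-subgroup $Q$, the Brauer quotient $V(Q)$ is a $p$-permutation module for $N_G(Q)/Q$. We need two facts from \cite{Bro}.
\begin{itemize}
\item[(B1)] For $Q\le P$, the dimension of $V(Q)$ is the number of $Q$-fixed points in a $P$-stable basis. Brauer quotients commute with tensor products. If $Q\trianglelefteq R$, then $V(Q)(R/Q)\cong V(R)$ as modules for $N_G(Q)\cap N_G(R)$.
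\item[(B2)] The map $V\mapsto V(Q)$ is a bijection from the indecomposable $p$-permutation modules with vertex $Q$ to the indecomposable projective $k[N_G(Q)/Q]$-modules. If $V$ is indecomposable and $Q$ is not one of its vertices, then $V(Q)$ has no non-zero projective summand.
\end{itemize}

The elements of $K(G)$ are the indecomposable modules whose restriction to $P$ is $k\oplus(\text{free})$. By (B1), they are the indecomposable $p$-permutation modules $V$ with $\dim V(Q)=1$ for all $1\ne Q\le P$. Write $\lambda_Q\in X(N_G(Q))$ for the character afforded by $V(Q)$. By (B2), the map $V\mapsto\lambda_P$ embeds $K(G)$ in $X(N)$. In particular, $TT(G)=K(G)$ whenever $T(P)$ is torsion-free.

\begin{lemma}\label{compat}
Let $V\in K(G)$.
\begin{enumerate}
\item If non-trivial subgroups $Q,R$ generate a $p$-group, then $\lambda_Q=\lambda_R$ on $N_G(Q)\cap N_G(R)$.
\item If $g$ centralises a $p$-subgroup $Q\ne1$, then $\theta(g):=\lambda_Q(g)$ depends only on the conjugacy class of $g$.
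\item If $O_p(G)\ne1$, then $\dim V=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $Q\trianglelefteq R$ this is (B1). For $Q\le R$, use the chain $Q\le N_R(Q)\le\dots\le R$, whose terms are normalised by $N_G(Q)\cap N_G(R)$. In general, compare both characters with $\lambda_{\langle Q,R\rangle}$.

(2) By (1) we may take $Q\in\Syl_p(C_G(g))$. Now use Sylow's theorem and the identity $\lambda_{Q^h}(g^h)=\lambda_Q(g)$.

(3) As $V$ is a summand of $k[G/P]$, the group $O_p(G)$ acts trivially on it. So $V=V(O_p(G))$.
\end{proof}

For a $p$-subgroup $Q$, put $L_Q=O^{p'}(N_G(Q))$.

\begin{prop}\label{test}
Let $V$ be an indecomposable $p$-permutation module with vertex $P$, and let $1\ne Q<P$. Assume that $\dim V(S)=1$ for all $p$-subgroups $S>Q$, and let $R\in\Syl_p(N_G(Q))$. If $Q$ is not radical, or if $N_{L_Q}(R)$ acts trivially on $V(R)$, then $\dim V(Q)=1$.
\end{prop}

\begin{proof}
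Put $H=N_G(Q)/Q$. By (B1), the restriction of $V(Q)$ to $R/Q$ is $k\oplus(\text{free})$. By (B2), $V(Q)$ has no projective summand. Hence $V(Q)\in K(H)$.

If $Q$ is not radical, apply Lemma~\ref{compat}(3) to $H$. In the other case, the Frattini argument gives $N_G(Q)=L_Q(N_G(Q)\cap N_G(R))$. So the character of $N_G(Q)\cap N_G(R)$ on $V(R)$ extends to some $\mu\in X(H)$. The elements $V(Q)$ and $\mu$ of $K(H)$ have the same Brauer quotient at $R/Q$, so they are isomorphic.
\end{proof}

\begin{cor}\label{formula}
For every $V\in K(G)$ and $1\ne Q\le P$, the character $\lambda_P$ is trivial on $N\cap L_Q$. Conversely, suppose that each class of non-trivial radical $p$-subgroups contains a subgroup $Q\le P$ such that $R=N_P(Q)$ is a Sylow subgroup of $N_G(Q)$ and $N_{L_Q}(R)\le N$. Then every $\lambda\in X(N)$ which is trivial on these groups $N_{L_Q}(R)$ belongs to $K(G)$.
\end{cor}

\begin{proof}
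The first claim follows from Lemma~\ref{compat}(1). For the second, let $V$ have vertex $P$ and $V(P)=\lambda$. We show that $\dim V(Q)=1$ by downward induction on $|Q|$. By the argument for Lemma~\ref{compat}(1), which involves only subgroups between $R$ and $P$, the group $N\cap N_G(R)$ acts on $V(R)$ through $\lambda$. So Proposition~\ref{test} applies.
\end{proof}

The hypothesis always holds when $P$ is abelian, and we then recover the main theorem of \cite{CT15}. Similar criteria appear in \cite{Gro} and \cite[\S2]{Cra}.

\begin{lemma}\label{two}
Suppose that $Z=Z(P)$ has order $p$ and that $|X(N_G(Z))|=p-1$. Suppose also that $Z$ lies in a subgroup $H=O^{p'}(H)$ such that $O_p(H)\ne1$ and $N_H(Z)$ induces $\Aut(Z)$ on $Z$. Then $K(G)=0$.
\end{lemma}

\begin{proof}
We have $N_G(Z)=C_G(Z)N_H(Z)$, and the $p-1$ characters in $X(N_G(Z))$ all factor through $\Aut(Z)$. So $\lambda_Z$ is trivial on $C_G(Z)$. On $N_H(Z)$ it agrees with $\lambda_{O_p(H)}$, which is trivial on $H$. Hence $\lambda_Z=1$, and so $\lambda_P=1$.
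\end{proof}

\section{Sporadic groups and their covers}\label{s:spor}

\subsection{Notation and sources}

We use \Atlas{} notation and count $\Tits$ as sporadic. Subgroups, classes and ordinary characters are taken from \cite{ATLAS}, with the corrections recorded in \cite{WilMax}. Normalisers of subgroups of prime order and $p$-ranks are taken from \cite[Tables 5.3 and 5.6.1]{GLS}, Sylow normalisers from \cite{Wil}, and radical subgroups from \cite{AD,RV}. Each fact is stated where it is used.

\subsection{Covering groups and inflation}

If $p$ divides $|Z(G)|$, then $K(G)=X(G)=0$ by Lemma~\ref{compat}(3).

A central $p'$-element $z$ acts by a scalar on each indecomposable module. Inflation identifies $T(G/\langle z\rangle)$ with the subgroup of $T(G)$ on which this scalar is $1$, and the two groups have the same torsion-free rank.

\begin{lemma}\label{split}
Let $z\in Z(G)$ and $g\in G$ be $p'$-elements. If $g$ is conjugate to $gz$ and $p$ divides $|C_G(g)|$, then inflation $T(G/\langle z\rangle)\to T(G)$ is an isomorphism.
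\end{lemma}

\begin{proof}
Let $S\in\Syl_p(C_G(g))$ and $A=\langle g,z\rangle$. Since $C_G(g)=C_G(gz)$, Sylow's theorem gives $h\in N_G(S)$ with $g^h=gz$. The restriction of $V\in T(G)$ to $S\times A$ has a unique non-projective indecomposable summand, on which $A$ acts through a character $\mu$. By uniqueness, $\mu$ is $h$-invariant. Thus $\mu(g)=\mu(gz)$, and $z$ acts trivially on $V$.
\end{proof}

This is a variant of the argument with vanishing characters in \cite{LM}. Unlike that argument, it allows $g$ to be $p$-regular, so one class serves for several primes.

In Table~\ref{t:cov}, $z$ is a central element of prime order. The listed class of $G/Z(G)$ \emph{does not split}: a lift $g$ is conjugate to $gz$, or equivalently, all faithful irreducible characters vanish on it. The listed primes divide the order of its centraliser. The two entries for $\s{Suz}$ also apply to $6.\s{Suz}$. Lemma~\ref{split} now proves Theorem~\ref{main}(2).

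\begin{table}[htbp]
\caption{Classes that do not split}\label{t:cov}
\small
\[\begin{array}{|c|c|l||c|c|l|}\hline
G&\text{class}&p&G&\text{class}&p\\\hline
2.\s M_{12}&2A&3,5&2.\s{Co}_1&2C&11\\
4.\s M_{22}&2A&3&2.\s B&2A&3,5,7,11,13,17,19\\
2.\s J_2&2B&3,5&3.\s M_{22}&3A&2\\
2.\s{HS}&2B&3,5&3.\s{McL}&3B&2\\
2.\s{Ru}&2B&5,7,13&3.\s{Suz}&3C&2,5\\
2.\s{Suz}&2B&3,5,7&3.\s{O'N}&3A&2,5\\
2.\s{Fi}_{22}&2C&3&3.\s{Fi}_{22}&3C&2\\
2.\s{Co}_1&2B&3,5,7,13&3.\s{Fi}_{24}'&3A&2,5,7,13\\\hline
\end{array}\]
\end{table}

\section{Sporadic groups in characteristic $2$}\label{s:two}

The group $\s M_{11}$ has a self-normalising semi-dihedral Sylow $2$-subgroup, so $T(\s M_{11})\cong\Z\oplus\Z/2$ by Theorem~\ref{known}(4). All our other groups have $2$-rank at least $3$. For them, $n_G=1$ by the next result, which is a variation on Thompson's transfer argument.

\begin{prop}
If a finite group $G$ has $2$-rank at least $3$ and no subgroup of index $2$, then no four-subgroup of $G$ is maximal elementary abelian.
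\end{prop}

\begin{proof}
The group $P$ is neither cyclic nor of maximal class, so it has a normal four-subgroup $U$. If $A\le P$ is elementary abelian of order $8$, then $UC_A(U)$ is elementary abelian of order at least $8$. So $U$ is not maximal. Put $P_0=C_P(U)$, and choose an involution $z\in U\cap Z(P)$.

Suppose that a four-subgroup $E$ is maximal. Every conjugate of $E$ inside $P$ contains $z$ and does not centralise $U$. Hence $|P:P_0|=2$, and each such conjugate meets $P_0$ in $\langle z\rangle$.

Let $R\in\Syl_2(C_G(E))$ and $1\ne t\in E$. The involution $t$ acts on $G/P_0$ as an even permutation, and $|G:P_0|\equiv2\pmod4$. So the number of cosets $gP$ with $t^g\in P_0$ is odd, and $R$ fixes one of them. For this $g$ we have $E^g\le R^g\le P$ and $t^g=z$. Thus
\[R^g=\langle s\rangle\times(R^g\cap P_0),\qquad s\in E^g\setminus P_0,\]
and by maximality $z$ is the only involution in the second factor.

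If $R\ne E$, it follows that $t$ is the only involution which is a square in $R$. This cannot hold for all three choices of $t$. So $R=E$ and $|C_P(s)|=4$. Then $P$ has maximal class, a contradiction.
\end{proof}

It remains to show that $K(G)=0$.

\subsection{The simple groups}

We have $N=P$ except in five cases. For $\s J_2$, $\s J_3$, $\s{Suz}$ and $\s{HN}$, the centre $Z$ of $P$ has order $2$. Its centraliser is $2^{1+4}{:}\fA_5$ in the first two cases, and $2^{1+6}.\s U_4(2)$ and $2^{1+8}.(\fA_5\times\fA_5).2$ in the others. These groups are generated by $2$-elements, so Lemma~\ref{two} applies with $H=Z$.

For $\s J_1$, we have $N=2^3{:}7{:}3$ and $X(N)\cong\Z/3$. An involution centraliser $2\times\fA_5$ contains an element of order $3$ of $N$, so $K(G)=0$ by Corollary~\ref{formula}.

Section~\ref{s:spor} now disposes of every proper cover except $3.\s J_3$.

\subsection{The group $3.\s J_3$}

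Let $S\in\Syl_3(\s J_3)$, and let $s\in S$ be of class $3A$. We use the following facts about $\s J_3$.
\begin{itemize}
\item The normaliser of $\langle s\rangle$ is $(\langle s\rangle\times\fA_6){:}2$. It is transitive on the elements of order $3$ in $\fA_6$.
\item The centre $Z(S)$ is a Sylow $3$-subgroup of this $\fA_6$, and the coset $sZ(S)$ is a conjugacy class of $S$.
\item The non-trivial elements of $Z(S)$ have centraliser $S$. Their class $3B$ does not split in $3.\s J_3$.
\item There is a subgroup $2^4{:}\GL_2(4)$, whose non-trivial scalars lie in $3A$.
\end{itemize}

Let $G=3.\s J_3$, and suppose that $0\ne V\in K(G)$. Since $K(\s J_3)=0$, the centre of $G$ acts non-trivially on $V$. An element $g$ of class $3A$ is real, so its lifts have order $3$. It also centralises an involution, so exactly one lift $\sigma(g)$ satisfies $\theta(\sigma(g))=1$.

The map $\sigma$ commutes with conjugation. Applied to the elements of $sZ(S)$, this shows that the preimage of $\langle s\rangle Z(S)$ is abelian. Hence the preimage of $\fA_6$ is $Z(G)\times\fA_6$. Write $c\mapsto\tilde c$ for the lift to the second factor, and $D$ for the lift of $Z(S)$.

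Given $1\ne c\in Z(S)$, choose $H=2^4{:}\GL_2(4)$ such that $s$ is scalar and $c\in\SL_2(4)\le\fA_6$. Let $Q$ be the lift of $O_2(H)$. Both $s$ and $sc$ centralise involutions of $H$, the latter because it has an eigenvalue $1$. By Lemma~\ref{compat}, $\theta$ agrees with $\lambda_Q$ on their lifts. Moreover $\lambda_Q(\tilde c)=1$, because $\SL_2(4)$ is perfect. Therefore $\sigma(sc)=\sigma(s)\tilde c$.

It follows that $\sigma(s)D=\sigma(sZ(S))$ is $S$-invariant, and hence so is $D$. Since $D\cap Z(G)=1$, the preimage of $S$ centralises $D$. So $3B$ splits, a contradiction.

\section{The torsion-free rank in odd characteristic}\label{s:rank}

By Section~\ref{s:spor}, we may assume that $Z(G)$ is a $p$-group.

\subsection{Groups of $p$-rank $2$}

Here $P$ is $p^2$ or $p^{1+2}_+$. In the first case $n_G=1$. In the second case, the $p+1$ subgroups of order $p^2$ are normal in $P$, so they are conjugate in $G$ only if they are conjugate in $N$. Thus $n_G$ is the number of orbits of $W=N/P$ on them.

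Table~\ref{t:extra} lists the orbit lengths; see \cite{RV}. A star marks the radical subgroups $E$, which are those with $N_G(E)/C_G(E)\ge\SL_2(p)$. The groups $6.\s M_{22}$ and $12.\s M_{22}$ have the same rank as $3.\s M_{22}$. The column $K(G)$ is established in Section~\ref{s:tors}.

\begin{table}[htbp]
\caption{Sylow subgroups $p^{1+2}_+$}\label{t:extra}
\small
\[\begin{array}{|c|c|c|c|c||c|c|c|c|c|}\hline
G&p&W&\text{orbits}&K(G)&G&p&W&\text{orbits}&K(G)\\\hline
\s M_{12}&3&2^2&1^*,1^*,2&0&\s{Co}_3&5&24{:}2&6&\Z/4\\
\Tits&3&D_8&2^*,2^*&0&\s{Co}_2&5&4\fS_4&6&\Z/2\\
\s M_{24},\s{He}&3&D_8&2^*,2&0&\s{Th}&5&4\fS_4&6^*&0\\
\s J_4&3&(2\times8){:}2&4^*&0&\s{Ru}&5&4\wr2&2^*,4&0\\
\s J_2&3&8&4&\Z/2&\s{He}&7&3\times\fS_3&3^*,3,2&0\\
\s{Ru}&3&SD_{16}&4^*&\Z/2&\s{O'N}&7&3\times D_8&2^*,2^*,4&0\\
3.\s M_{22}&3&Q_8&4&0&\s{Fi}_{24}'&7&3\times D_{12}&3^*,3^*,2&0\\
\s{HS}&5&8{:}2&2,4&\Z/4&\s J_4&11&5\times2\fS_4&12&\Z/10\\
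\s{McL}&5&3{:}8&6&\Z/8&\s M&13&3\times4\fS_4&6^*,8&0\\\hline
\end{array}\]
\end{table}

\subsection{Groups of $p$-rank at least $3$}

\begin{prop}
If the $p$-rank is at least $3$, then $n_G=1$, except that $n_G=2$ for $\s{Co}_1$ with $p=5$ and for $\s M$ with $p=7$.
\end{prop}

\begin{proof}
For $p=3$, Theorem~\ref{known}(3) leaves only $\s J_3$, where $Z(P)\cong3^2$, and $3.\s{O'N}$, where $P\cong3^{1+4}_+$. In both cases every maximal elementary abelian subgroup has rank $3$.

The other cases are $\s{Co}_1,\s{HN},\s{Ly},\s B,\s M$ with $p=5$, and $\s M$ with $p=7$. Here $Z=Z(P)$ has order $p$, and $Q=O_p(N_G(Z))$ is extraspecial of exponent $p$ with $C_G(Q)=Z$; see Table~\ref{t:large}.

Suppose that $E\le P$ has order $p^2$ and is maximal elementary abelian in $G$. Then $E\not\le Q$. This is clear if $|Q|\ge p^5$. In $\s{Co}_1$, the subgroups of order $25$ in $Q$ are all conjugate, and one of them lies in a subgroup $5^3$. So $E=\langle Z,t\rangle$ with $t\notin Q$, and maximality gives $C_Q(t)=Z$.

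For $\s M$ with $p=5$, the element $t$ has at least two Jordan blocks on $Q/Z\cong5^6$. This forces $|C_Q(t)|\ge25$, a contradiction.

For $\s{Co}_1$, $\s{Ly}$ and $\s B$ with $p=5$, and for $\s M$ with $p=7$, Table~\ref{t:large} gives $|P:Q|=p$ and $|N:P|=(p-1)^2$. Then $|C_P(t)|=p^2$. So $P$ has maximal class, $|P:P'|=p^2$, and the $P$-class of $t$ is $tP'$. The second centre $U$ of $P$ is a subgroup of $Q$ of order $p^2$. Its centraliser $R=C_P(U)$ is a maximal subgroup of $P$ different from $Q$, and $t\notin R$.

Now $N/P$ acts faithfully on $P/P'$ and fixes the lines $Q/P'$ and $R/P'$. By its order, it is the full diagonal group. Hence $P\setminus(Q\cup R)$ is a single $N$-class, and it contains $t$. In particular, $E$ is unique up to conjugacy.

The self-centralising subgroups $5^2\trianglelefteq5^2{:}2\fA_5<\s{Co}_1$ and $7^2\trianglelefteq7^2{:}\SL_2(7)<\s M$ show that $E$ exists in those two cases. On the other hand, $\s{Ly}$ and $\s B$ have an element of order $25$ with centraliser of order $25$. A conjugate of it in $P$ lies outside $Q\cup R$, whereas $t$ has order $5$. So their Sylow $5$-subgroups have no maximal elementary abelian subgroup of order $25$. The same holds for $\s{HN}<\s B$, which contains a Sylow $5$-subgroup of $\s B$.
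\end{proof}

The case of $\s M$ with $p=7$ parallels that of $\s G_2(7)$ in \cite{CGMN}.

\section{The torsion subgroup in odd characteristic}\label{s:tors}

Let $p$ be odd and $P$ non-cyclic, so that $TT(G)=K(G)$. We take $G$ to be simple until \S\ref{ss:cov}, and we continue to write $W=N/P$.

\subsection{Abelian Sylow subgroups}\label{ss:ab}

Let $P\cong p^2$. For $Q<P$ of order $p$ we have $L_Q=Q\times L$. Table~\ref{t:ab} gives $L$ for each class of such subgroups $Q$. The Sylow normaliser in $L$ induces on $P$ a cyclic group generated by a reflection which fixes $Q$ pointwise. We denote its order by $m$. By Corollary~\ref{formula}, $K(G)$ consists of the characters of $W$ that are trivial on these Sylow normalisers.

\begin{table}[htbp]
\caption{Sylow subgroups $p^2$}\label{t:ab}
\small
\[\begin{array}{|c|c|c|c|c|c|c|}\hline
G&p&W&X(W)&L&m&K(G)\\\hline
\s M_{11}&3&SD_{16}&2^2&3&1&(\Z/2)^2\\
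\s M_{22}&3&Q_8&2^2&\fA_4&1&(\Z/2)^2\\
\s M_{23}&3&SD_{16}&2^2&\fA_5&2&\Z/2\\
\s{HS}&3&2\times SD_{16}&2^3&\fA_5&2&(\Z/2)^2\\
\s J_2&5&D_{12}&2^2&\fA_5,\ 5&2,\ 1&\Z/2\\
\Tits&5&4\fA_4&6&5&1&\Z/6\\
\s{He}&5&4\fA_4&6&\fA_5&2&\Z/3\\
\s{Suz}&5&4\times\fS_3&4\times2&\fA_6,\ \fA_5&2,\ 2&\Z/2\\
\s{Fi}_{22}&5&4\fS_4&4&\fA_5&2&\Z/2\\
\s{Fi}_{23}&5&2\times4\fS_4&2\times4&\fA_7&4&\Z/2\\
\s{Fi}_{24}'&5&(\fA_4\times4\fA_4).2&4&\fA_9&4&0\\
\s{Co}_1&7&3\times2\fA_4&3^2&\fA_7,\ \s L_2(7)&3,\ 3&0\\
\s{Th}&7&3\times2\fS_4&6&\s L_2(7)&3&\Z/2\\
\s B&7&(2^2\times3\times2\fA_4).2&2\times6&2.\s L_3(4)&3&\Z/2\\
\s M&11&5\times2\fA_5&5&\s M_{12}&5&0\\\hline
\end{array}\]
\end{table}

The Sylow normaliser in $L$ is $p{:}m$, except for $\s{Fi}_{24}'$ and $\s B$. Taking determinants shows that a reflection of order $m$ has order $m$ in $W/W'$. So a single class of reflections gives $|K(G)|=|X(W)|/m$. For $\s{Fi}_{24}'$, the determinant already forces $K(G)=0$. This proves all rows but the following three.
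\begin{itemize}
\item For $\s{Suz}$, the two classes of reflections generate $2\times\fS_3$, of index $2$ in $W$.
\item For $\s{Co}_1$, all reflections of $W$ occur, and they generate $W$.
\item For $\s B$, the Sylow normaliser in $L$ is $\langle u\rangle\times7{:}3$, where $u$ lies in the normal subgroup $2^2$ of $W$. We have $N\le(2^2\times\s F_4(2)){:}2$, and this group maps onto $D_8$ with kernel $\s F_4(2)$. Since $u$ lies in the perfect group $L$, which centralises it, $u$ is not the central involution of $(2^2\times\s F_4(2)){:}2$. So $u\notin W'$, and $|K(G)|=12/6$.
\end{itemize}

The only other abelian case is $\s{O'N}$ with $p=3$. Here $P\cong3^4$, $W=2^{1+4}.D_{10}$ and $X(W)\cong\Z/2$. The centraliser $3^2\times\fA_6$ of an element of order $3$ contains an element $y\in N$ of order $4$ with non-trivial fixed points on $P$. Squares in $2^{1+4}$ act as $\pm1$, so $y\notin2^{1+4}$. Thus $y$ lies outside the subgroup of index $2$ in $W$, and $K(G)=0$.

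\subsection{Extraspecial Sylow subgroups}

Let $P\cong p^{1+2}_+$ and $Z=Z(P)$. For a starred subgroup $E$, the group $L_E$ induces $\SL(E)$. So for each $a\in\F_p^\times$ it contains an element $t_E(a)\in N$ which acts on $Z$, $E/Z$ and $P/E$ by $a$, $a^{-1}$ and $a^2$. We apply Corollary~\ref{formula} and Lemma~\ref{two} to the rows of Table~\ref{t:extra}.

\emph{The groups $\s M_{24},\s{He},\s J_4$ for $p=3$, $\s{Th}$ for $p=5$, $\s{He}$ for $p=7$, and $\s M$ for $p=13$.} The normaliser of $Z$ is $3.\fS_6$, $3.\fS_7$ and $6.\s M_{22}{:}2$ in the first three cases, and $N$ in the others. So $|X(N_G(Z))|=p-1$, and Lemma~\ref{two} applies with $H=L_E$.

\emph{The groups $\s M_{12},\Tits$ for $p=3$, and $\s{O'N},\s{Fi}_{24}'$ for $p=7$.} Here $W$ is $D$ or $3\times D$, with $D$ dihedral. The two starred orbits give two non-conjugate reflections $t_E(-1)$, whose conjugates generate $D$. For $p=7$, the element $t_E(2)$ is a scalar of order $3$. Hence $K(G)=0$.

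\emph{The group $\s{Ru}$ for $p=3$.} All subgroups of order $3$ are conjugate to $Z$. The group $L_Z=3.\fA_6$ contributes $W'$, and $L_E=3^2{:}\SL_2(3)$ contributes a reflection. So $K(G)=X(SD_{16}/D_8)\cong\Z/2$.

\emph{The group $\s J_2$ for $p=3$.} The group $L_Z=3.\fA_6$ contributes the subgroup of order $4$ in $W$. For the other class of subgroups of order $3$, the group $L_Q=3\times\fA_4$ has self-normalising Sylow $3$-subgroups. So $K(G)\cong\Z/2$.

\emph{The remaining groups.} In each of them $N_G(Z)=N$. Let $Q<P$ have order $p$ and not be conjugate to $Z$. Then $R=QZ$ is a Sylow subgroup of $N_G(Q)$, and $Z$ is the only conjugate of $Z$ in $R$. So $N_G(R)\le N$, as Corollary~\ref{formula} requires.

For $\s{McL}$ and $\s J_4$, every such $L_Q$ is a $p$-group, so $K(G)=X(W)$. For $\s{HS}$, $\s{Co}_3$, $\s{Co}_2$ and $\s{Ru}$, one class has $L_Q=5\times\fA_5$, and any other class gives a $5$-group. This class contributes a reflection $y$ of order $2$ on $P/Z$ which fixes $R/Z$.
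\begin{itemize}
\item For $\s{HS}$ and $\s{Co}_3$, we have $W=\langle x\rangle{:}\langle y\rangle$ with $x^y=x^5$, and $x$ has order $8$ or $24$. So $K(G)\cong\Z/4$.
\item For $\s{Co}_2$, the determinant identifies $W/W'$ with $\F_5^\times$. So $K(G)\cong\Z/2$.
\item For $\s{Ru}$, the group $W$ is monomial with the starred subgroups as axes. The diagonal elements $t_E(a)$, of determinant $a$, and the non-diagonal element $y$ generate $W/W'\cong\Z/4\times\Z/2$. So $K(G)=0$.
\end{itemize}

\subsection{The larger Sylow subgroups}

For the groups in Table~\ref{t:large}, $Z=Z(P)$ has order $p$, and the displayed structure gives $|X(N_G(Z))|=p-1$. The subgroup $H$ is generated by $p$-elements, and it has an elementary abelian normal subgroup $E\ge Z$, shown as its first factor. It induces $\SL(E)$ on $E$, except in four cases with $p=3$. For $\s{Co}_1$ and $\s{HN}$, it contains an element acting as $-1$ on $E$. For $\s{McL}$ and $\s{Co}_2$, it induces $\Omega_4^-(3)$, which is transitive on the non-zero singular vectors, and $Z$ is singular.

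So $N_H(Z)$ always induces $\Aut(Z)$, and $K(G)=0$ by Lemma~\ref{two}. For $p=3$, the subgroups listed for $\s{Co}_2$, $\s{Fi}_{22}$ and $\s B$ lie in $\s{McL}$, $\s O_7(3)$ and $\s{Fi}_{23}$ respectively.

\begin{table}[htbp]
\caption{Data for Lemma~\ref{two}}\label{t:large}
\small
\[\begin{array}{|c|c|l|l|}\hline
G&p&N_G(Z)&H\\\hline
\s{McL}&3&3^{1+4}{:}2\fS_5&3^4{:}\fA_6\\
\s{Co}_2&3&3^{1+4}{:}2^{1+4}.\fS_5&3^4{:}\fA_6\\
\s{Co}_1&3&3^{1+4}{:}2\s U_4(2){:}2&3^6{:}2\s M_{12}\\
\s{HN}&3&3^{1+4}{:}4\fA_5&3^4{:}2(\fA_4\times\fA_4)\\
\s{Th}&3&[3^9].2\fS_4&3^2.[3^7].2\fA_4\\
\s{Fi}_{22}&3&3^{1+6}{:}2^{3+4}{:}3^2{:}2&3^3.3^3{:}\s L_3(3)\\
\s{Fi}_{23}&3&3^{1+8}.2^{1+6}.3^{1+2}.2\fS_4&3^3.[3^7].\s L_3(3)\\
\s{Fi}_{24}'&3&3^{1+10}{:}\s U_5(2){:}2&3^3.[3^{10}].\s L_3(3)\\
\s B&3&3^{1+8}.2^{1+6}.\s U_4(2).2&3^3.[3^7].\s L_3(3)\\
\s M&3&3^{1+12}.2\s{Suz}{:}2&3^3.[3^{14}]{:}\s L_3(3)\\\hline
\s{Co}_1&5&5^{1+2}{:}\GL_2(5)&5^2{:}2\fA_5\\
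\s{HN}&5&5^{1+4}{:}2^{1+4}.5.4&5^2.[5^3].2\fA_5\\
\s{Ly}&5&5^{1+4}{:}4\fS_6&5^3.\s L_3(5)\\
\s B&5&5^{1+4}{:}2^{1+4}.\fA_5.4&5^3.\s L_3(5)\\
\s M&5&5^{1+6}{:}2\s J_2{:}4&5^3.5^3.\s L_3(5)\\\hline
\s M&7&7^{1+4}{:}(3\times2\fS_7)&7^2{:}\SL_2(7)\\\hline
\end{array}\]
\end{table}

Four simple groups remain, all with $p=3$.

\emph{The group $\s{Suz}$.} Here $N$ lies in the perfect local subgroup $3^5{:}\s M_{11}$, so $K(G)=0$.

\emph{The groups $\s{Co}_3$ and $\s{Ly}$.} Here $N\le3^5{:}(\langle u\rangle\times\s M_{11})$, with $u$ an involution. It suffices to show that $\lambda_{3^5}(u)=1$. Since $u$ centralises an element of order $3$ in $\s M_{11}$, this value equals $\theta(u)$.

In $\s{Co}_3$, the class of $u$ is $2B$, which meets the factor $\s L_2(8)$ of the centraliser $3\times\s L_2(8){:}3$. In $\s{Ly}$, the unique class of involutions meets the centraliser $3.\s{McL}$. In both cases a conjugate of $u$ lies in a perfect group centralising an element of order $3$. So $\theta(u)=1$ and $K(G)=0$.

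\emph{The group $\s J_3$.} Here $W\cong\Z/8$. The non-trivial radical subgroups are the conjugates of $P$ and of a subgroup $Q$ of type $3A$. We have $L_Q=3\times\fA_6$, and $R=N_P(Q)=\Omega_1(P)\cong3^3$ has normaliser $N$. Since $N_{L_Q}(R)=R{:}4$, Corollary~\ref{formula} gives $K(G)\cong\Z/2$.

\subsection{The remaining covers}\label{ss:cov}

After Section~\ref{s:spor}, only the following cases are left.

\emph{The groups $2.\s M_{22}$ and $2.\s{Ru}$ for $p=3$.} We use two modules found in \cite{LMS}. These groups have faithful characters $\chi$ of degrees $10$ and $28$, and $\chi\bar\chi-1$ is irreducible of degree $99$ and $783$ respectively. It therefore has defect zero. So a reduction $V$ of $\chi$ satisfies $V\otimes V^*\cong k\oplus(\text{simple projective})$, and $V$ is simple and endotrivial.

The Brauer character of $V$ generates $\mathbb Q(\sqrt{-7})$ or $\mathbb Q(\sqrt{-1})$, and $3$ is inert in both fields. Hence the Frobenius twist of $V$ is $V^*$, and $V^*\not\cong V$. Since $n_G=1$, restriction $T(G)\to T(3^2)\cong\Z$ has kernel $K(G)$. Twisting preserves the image of $V$ and duality negates it, so $V\in K(G)$.

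Thus $K(G)$ has an element of order greater than $2$. It contains the elementary abelian group $K(G/Z(G))$ with index at most $2$. Therefore $K(2.\s M_{22})\cong\Z/2\oplus\Z/4$ and $K(2.\s{Ru})\cong\Z/4$.

\emph{The group $2.\s{Fi}_{22}$ for $p=5$.} This is an involution centraliser in $\s{Fi}_{23}$, with the same Sylow normaliser. So $W=2\times4\fS_4$, and the centraliser of a subgroup of order $5$ is $5\times2\times\fS_5$. The reflection contributed by $\fA_5$ is the square of an element of $\fS_5\cap N$. It is therefore the non-trivial square in $W/W'\cong\Z/2\times\Z/4$, and $K(G)\cong(\Z/2)^2$.

\emph{The groups $3.\s{McL}$, $3.\s{Fi}_{22}$ and $6.\s{Fi}_{22}$ for $p=5$.} Let $A$ be the central subgroup of order $3$. The Sylow $3$-subgroups of $N/A$ are cyclic, so those of $N$ are abelian, and $A\cap N'=1$ by transfer. The groups $L_Q$ are still $5$-groups or $5\times\fA_5$, so they impose no condition on the $3$-part of $X(N)$. Hence $K(G)\cong K(G/A)\oplus\Z/3$.

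\emph{The group $3.\s{O'N}$ for $p=7$.} Suppose that $0\ne V\in K(G)$. Since $K(\s{O'N})=0$, the centre acts non-trivially on $V$.

The Borel subgroup of $\SL_3(7)$ is generated by its intersections with the two standard subgroups $7^2{:}\SL_2(7)$. So $K(\SL_3(7))=K(\s L_3(7))=0$. It follows that the subgroup $\s L_3(7){:}2$ of $\s{O'N}$ has preimage $3\times\s L_3(7){:}2$, and that $V$ restricts to $k\oplus(\text{projective})$ on $\s L_3(7)$.

Inside $\s L_3(7)$, an inner involution centralises a subgroup $L_1\cong\SL_2(7)$, and a graph involution centralises a subgroup $L_2\cong\s L_2(7)$. The group $G$ has one class of involutions. The derived subgroup of an involution centraliser is a perfect group $C=12.\s L_3(4)$, since class $6A$ does not split. After conjugating, we may assume that $L_1,L_2\le C$ and that they share a Sylow $7$-subgroup $Q$. The character $\lambda_Q$ is trivial on each $N_{L_i}(Q)$, but not on $Z(G)$.

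Pass to $\bar C=C/O_2(C)\cong\SL_3(4)$, in which $N_{\bar C}(\bar Q)=3\times7{:}3$. The kernel of the $3$-part of $\lambda_Q$ is a subgroup $F\cong7{:}3$ of this normaliser, and $F=N_{\bar L_i}(\bar Q)$ for $i=1,2$. Each $\bar L_i\cong\s L_3(2)$ is the special linear group of an $\F_2$-form of $\F_4^3$. As $F$ is absolutely irreducible, it preserves only one such form up to scalars. Hence $\bar L_1=\bar L_2$. Taking derived subgroups of the preimages gives $L_1=L_2$, which is absurd. So $K(G)=0$.

\section{Summary of results and the cyclic case}\label{s:sum}

Table~\ref{t:main} assembles Sections~\ref{s:spor}--\ref{s:tors}, which together prove Theorem~\ref{main}(1).

\begin{table}[htbp]
\caption{The cases with $P$ non-cyclic and $T(G)\not\cong\Z$}\label{t:main}
\small
\[\begin{array}{|c|l|l|}\hline
p&G&T(G)\\\hline
2&\s M_{11}&\Z\oplus\Z/2\\\hline
3&\s M_{23},\ \s J_2,\ 2.\s J_2,\ \s J_3,\ \s{Ru}&\Z\oplus\Z/2\\
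&\s M_{11},\ \s M_{22},\ \s{HS},\ 2.\s{HS}&\Z\oplus(\Z/2)^2\\
&2.\s{Ru}&\Z\oplus\Z/4\\
&2.\s M_{22},\ 4.\s M_{22}&\Z\oplus\Z/2\oplus\Z/4\\
&\s M_{24},\ \s{He},\ \Tits&\Z^2\\
&\s M_{12},\ 2.\s M_{12}&\Z^3\\\hline
5&\s J_2,\ 2.\s J_2,\ \s{Suz}\text{ and its covers},\ \s{Co}_2,\ \s{Fi}_{22},\ \s{Fi}_{23}&\Z\oplus\Z/2\\
&\s{He}&\Z\oplus\Z/3\\
&\s{Co}_3&\Z\oplus\Z/4\\
&2.\s{Fi}_{22}&\Z\oplus(\Z/2)^2\\
&\Tits,\ 3.\s{Fi}_{22}&\Z\oplus\Z/6\\
&6.\s{Fi}_{22}&\Z\oplus\Z/2\oplus\Z/6\\
&\s{McL}&\Z\oplus\Z/8\\
&3.\s{McL}&\Z\oplus\Z/24\\
&\s{Ru},\ 2.\s{Ru},\ \s{Co}_1,\ 2.\s{Co}_1&\Z^2\\
&\s{HS},\ 2.\s{HS}&\Z^2\oplus\Z/4\\\hline
7&\s{Th},\ \s B,\ 2.\s B&\Z\oplus\Z/2\\
&\s M&\Z^2\\
&\s{He},\ \s{O'N},\ 3.\s{O'N},\ \s{Fi}_{24}',\ 3.\s{Fi}_{24}'&\Z^3\\\hline
11&\s J_4&\Z\oplus\Z/10\\\hline
13&\s M&\Z^2\\\hline
\end{array}\]
\end{table}

Finally, suppose that $P$ is cyclic. Then $|P|=p$ is odd and prime to $|Z(G)|$. Let $e=|N:C_G(P)|$, so that $G$ has $(p-1)/e$ classes of elements of order $p$. Let $Z_0$ be the subgroup generated by the central elements $z$ that Table~\ref{t:cov} provides for $G$ and $p$.

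\begin{prop}\label{cyclic}
We have $T(G)\cong\Z/2e\oplus Y_0\oplus Z(G)/Z_0$. Here $Y_0=\Z/2$ if $G/Z(G)$ and $p$ occur in the following list, and $Y_0=0$ otherwise:
\begin{gather*}
\s J_1\,(3,5);\quad \s M_{12},\s J_3,\s{O'N}\,(5);\quad \s M_{23},\s M_{24},\s{McL},\s{Co}_2,\s J_4\,(7);\\
\s{Co}_3,\s{Fi}_{22}\,(7,11);\quad \s{HN},\s{Ly},\s{Co}_1\,(11);\quad \s{Fi}_{23}\,(7,11,13);\\
\s{Fi}_{24}'\,(13);\quad \s B\,(11,13,17,19,23);\quad \s M\,(23,31,47).
\end{gather*}
\end{prop}

\begin{proof}
By Lemma~\ref{split} we may assume that $Z_0=1$. We first recover the presentation of $T(G)$ in \cite{MT}. Corollary~\ref{formula} gives $K(G)=X(N)$, and $T(P)=\langle\Omega\rangle\cong\Z/2$. Let $\alpha\in X(N)$ be the character of order $e$ given by the action on $P$. The projective cover of the trivial $kN$-module is uniserial with factors $1,\alpha,\dots,\alpha^{p-1}$, so the second syzygy of that module is $\alpha$. Thus $T(G)$ is generated by $X(N)$ and $\Omega$, with the single relation $2\Omega=\alpha$. In particular $\Omega$ has order $2e$, and
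\[Y:=T(G)/\langle\Omega\rangle\cong X(N)/\langle\alpha\rangle\cong C_G(P)/PN'.\]
For simple $G$, the tabulated normalisers give $Y=Y_0$.

Next we show that $Y\cong Y_0\oplus Z(G)$ for a proper cover. If $C_G(P)=P\times Z(G)$, then $N/P$ is abelian and this is clear. The other cases are
\[3.\s J_3\,(5),\quad 3.\s{McL}\,(7),\quad 3.\s{Suz}\,(7),\quad 3.\s{Fi}_{24}'\,(11),\quad 2.\s B\,(23),\]
and the covers of $\s{Fi}_{22}$ for $p=7,11$.

In these cases, a Sylow $3$-subgroup of $N/Z(G)$ is either cyclic, or is $3^2$ and admits an element of $N$ acting with determinant $-1$. In the latter situation the commutator pairing into $Z(G)$ equals its own inverse, so it is trivial. Hence $N$ has abelian Sylow $3$-subgroups. When $|Z(G)|$ is even, $N/Z(G)$ has elementary abelian Sylow $2$-subgroups, and its involutions lift to involutions. So the Sylow $2$-subgroups of $N$ are elementary abelian too. Transfer now gives $Z(G)\cap N'=1$, and the claim follows.

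It remains to split $T(G)\to Y$ at the primes $3$ and $2$. Each triple cover has an automorphism which inverts its centre, and we may take it to normalise $P$. It fixes $\alpha$ and inverts the $3$-part of $Y$, so the $3$-part splits. The covers of degree $6$ and $12$ have the same $3$-part as the triple cover.

Suppose that the $2$-part of $Y$ has exponent at most $2$. Every $2$-element $x\in X(N)$ then satisfies $2x=2j\Omega$ for some $j$. So $x-j\Omega$ is a lift of order at most $2$, and the $2$-part splits.

This leaves $4.\s M_{22}$ and $12.\s M_{22}$. For $p=7,11$ the number $e$ is odd, so the $2$-part of $T(G)$ is the direct sum of those of $\langle\Omega\rangle$ and $X(N)$. For $p=5$ we have $e=4$, and involutions of $\s M_{22}$ lift to $2$-elements of order at most $4$. So the $2$-part of $T(G)$ has exponent $8$, and $\langle\Omega\rangle\cong\Z/8$ is a direct summand.
\end{proof}

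This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{AD} J. An and H. Dietrich, The AWC-goodness and essential rank of sporadic simple groups, \emph{J. Algebra} 356 (2012), 325--354, with the authors' errata (2013).

\bibitem{Bal} P. Balmer, Modular representations of finite groups with trivial restriction to Sylow subgroups, \emph{J. Eur. Math. Soc.} 15 (2013), 2061--2079.

\bibitem{Bro} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, \emph{Proc. Amer. Math. Soc.} 93 (1985), 401--408.

\bibitem{CGMN} J. F. Carlson, J. Grodal, N. Mazza and D. K. Nakano, Torsion free endotrivial modules for finite groups of Lie type, \emph{Pacific J. Math.} 317 (2022), no.~2.

\bibitem{CMN} J. F. Carlson, N. Mazza and D. K. Nakano, Endotrivial modules for finite groups of Lie type, \emph{J. Reine Angew. Math.} 595 (2006), 93--119.

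\bibitem{CMT} J. F. Carlson, N. Mazza and J. Th\'evenaz, Endotrivial modules over groups with quaternion or semi-dihedral Sylow $2$-subgroup, \emph{J. Eur. Math. Soc.} 15 (2013), 157--177.

\bibitem{CT05} J. F. Carlson and J. Th\'evenaz, The classification of torsion endo-trivial modules, \emph{Ann. of Math.} 162 (2005), 823--883.

\bibitem{CT15} J. F. Carlson and J. Th\'evenaz, The torsion group of endotrivial modules, \emph{Algebra Number Theory} 9 (2015), 749--765.

\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{Cra} D. A. Craven, Trivial-source endotrivial modules for sporadic groups, \emph{Beitr. Algebra Geom.} 62 (2021); arXiv:2006.02740.

\bibitem{Dade} E. C. Dade, Endo-permutation modules over $p$-groups I, II, \emph{Ann. of Math.} 107 (1978), 459--494, and 108 (1978), 317--346.

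\bibitem{GM} G. Glauberman and N. Mazza, $p$-Groups with maximal elementary abelian subgroups of rank $2$, \emph{J. Algebra} 323 (2010), 1729--1737.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Gro} J. Grodal, Endotrivial modules for finite groups via homotopy theory, \emph{J. Amer. Math. Soc.} 36 (2023), 177--250.

\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{LMS} C. Lassueur, G. Malle and E. Schulte, Simple endotrivial modules for quasi-simple groups, \emph{J. Reine Angew. Math.} 712 (2016), 141--174.

\bibitem{LM} C. Lassueur and N. Mazza, Endotrivial modules for the sporadic simple groups and their covers, \emph{J. Pure Appl. Algebra} 219 (2015); arXiv:1502.05896.

\bibitem{MT} N. Mazza and J. Th\'evenaz, Endotrivial modules in the cyclic case, \emph{Arch. Math.} 89 (2007), 497--503.

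\bibitem{RV} A. Ruiz and A. Viruel, The classification of $p$-local finite groups over the extraspecial group of order $p^3$ and exponent $p$, \emph{Math. Z.} 248 (2004), 45--65.

\bibitem{Wil} R. A. Wilson, The McKay conjecture is true for the sporadic simple groups, \emph{J. Algebra} 207 (1998), 294--305.

\bibitem{WilMax} R. A. Wilson, Maximal subgroups of sporadic groups, in \emph{Finite Simple Groups: Thirty Years of the Atlas and Beyond}, Contemp. Math. 694, Amer. Math. Soc., 2017.

\end{thebibliography}

\end{document}
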